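# A short proof that relational Hoare logic is alignment complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Nagasamudram and Naumann proved that every inductive-assertion proof over an alignment automaton can be turned into a derivation in the relational Hoare logic RHL+ with essentially the same assertions. We give a short, self-contained proof. The main step is that a program instrumented with a program counter is provably equal, in Kleene algebra with tests, to a single loop. We obtain this by showing that both are given by the least solution of one linear system. The rest is one argument about control-flow edges, which replaces 35 cases and does not need the disjunction rule.

## 1. Previous work and what is new

Nagasamudram and Naumann [3] introduced alignment completeness and proved it for several special classes of product automata. Banerjee, Nagasamudram and Naumann [1, §7] proved it for general alignment automata. Their logic RHL+ includes Beringer's conditionally aligned loop rule [4] and a rule for rewriting in Kleene algebra with tests (KAT) [5].

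Their plan is to add a program counter, rewrite each program into a single loop, apply the loop rule once, and erase the counter. The journal version [2] follows the same plan. It also adds havoc and a ∀∃ logic, which we do not treat. I know of no other proof of the theorem.

We keep this plan and its loop invariant, and give new proofs of its two substantial steps. The comparison below is with the text of [1].

1. **The normal form (§3).** The proof in [1, §§5.3–5.4] builds a loop for every subprogram and shows, construct by construct, that these loops fuse into one. It needs five auxiliary facts about guards and long two-sided calculations for sequences and nested loops. We build one loop and fuse nothing. Instead we compare the loop and the program separately with the linear system of the control-flow graph, using one star induction for each. The hypotheses of [1] that commute counter tests with the program's assignments become unnecessary.

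2. **The premises of the loop rule (§4).** The proof in [1, §7] re-encodes tables of verification conditions and splits into 5 + 5 + 25 cases. Its one-sided cases use the disjunction rule, which is said there to play an important role. We give one argument for all the premises, without that rule.

We use no lemma of [1, 2], and no completeness or decidability theorem for KAT or Hoare logic.

The tools are classical. The single-loop form is a folk theorem [6], with algebraic treatments in [5, 7, 8]. Reading automata as linear systems is standard in Kleene algebra [9, 10], and [11] treats jumps in KAT. The terms $K_n$ below are tail functions in the sense of [12], and Lemma 3 follows the pattern of the rolling rule for least fixed points [13].

## 2. Definitions and statement

This section recalls the setting of [1].

### Programs and their automata

Commands are given by

$$d ::= a \;\mid\; d;d \;\mid\; \mathsf{if}\ g_1\to d_1\ \Box\cdots\Box\ g_r\to d_r\ \mathsf{fi} \;\mid\; \mathsf{do}\ g_1\to d_1\ \Box\cdots\Box\ g_r\to d_r\ \mathsf{od},$$

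where an *atomic* command $a$ is $\mathsf{skip}$ or $x:=e$. Stores map variables to integers, expressions are total, and $a(s)$ is the store obtained by executing $a$ in $s$. We write $G$ for $g_1\vee\dots\vee g_r$. As in [1], the $G$ of a conditional must be true in every store.

A *statement* is a command that is not a sequence. Fix a command $c$ whose statements carry distinct positive labels, and a further label $f$. These labels form the set $C$ of *control points*, and $c_n$ is the statement labelled $n$.

A *block* is $c$ itself or a branch body occurring in $c$. Each block $d$ is a sequence of statements, and $\mathrm{lab}(d)$ is the label of the first. Put $n_0=\mathrm{lab}(c)$. Working from the outside in, define:

- $\mathrm{exit}(c)=f$.
- $\mathrm{next}(n)$ is the label of the statement after $c_n$ in its block, or the exit of that block if $c_n$ is last.
- The branches of a conditional $c_n$ have exit $\mathrm{next}(n)$. The branches of a loop $c_n$ have exit $n$.

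The control-flow graph has the following *edges*, each carrying a guard and an atomic command:

- $n\xrightarrow{\mathit{true},\,a}\mathrm{next}(n)$, if $c_n$ is the atomic command $a$;
- $n\xrightarrow{g_k,\,\mathsf{skip}}\mathrm{lab}(d_k)$ for each branch, if $c_n$ is a conditional or a loop;
- $n\xrightarrow{\neg G,\,\mathsf{skip}}\mathrm{next}(n)$, if $c_n$ is a loop.

The automaton of $c$ steps from $(n,s)$ to $(m,a(s))$ when there is an edge $n\xrightarrow{g,a}m$ that is *enabled*, meaning that $g$ is true in $s$. This is $\mathsf{aut}(c,f)$ of [1] with its definition unfolded; $\mathrm{next}$ is called $\mathsf{fsuc}$ there. By inspection:

$$\text{No edge leaves } f.\ \text{ Every other point has an enabled edge in every store.}\tag{1}$$

Primes denote the same data for a second command $c'$.

### Alignment automata

An *assertion* is a set of pairs of stores. For a Boolean expression $g$, the assertions $g\langle1\rangle$ and $g\langle2\rangle$ say that $g$ holds in the left and right store respectively. Substitution is written

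$$P[a\mid a']=\{(s,s') : (a(s),a'(s'))\in P\}.$$

Let $L,R,J$ be families of assertions indexed by $C\times C'$. A state of the *alignment automaton* consists of control points $(i,j)$ and stores $(s,s')$. From this state:

- the left automaton may step alone if $(s,s')\in L(i,j)$;
- the right automaton may step alone if $(s,s')\in R(i,j)$;
- both may step together if $(s,s')\in J(i,j)$.

By the standing Assumption 1 of [1], these conditions are *live*: they never select a side that cannot step. By (1), this means that $L(f,j)$, $J(f,j)$, $R(i,f')$ and $J(i,f')$ are empty.

A *valid annotation* for $S\rightsquigarrow T$ is a family of assertions $an(i,j)$ with $an(n_0,n_0')=S$ and $an(f,f')=T$ that is preserved by steps. That is, a step from $(i,j)$ to $(m,m')$ takes stores in $an(i,j)$ to stores in $an(m,m')$.

### Command equivalence

A KAT is an idempotent semiring with a Boolean subalgebra of tests and a star operation. Writing $x\le y$ for $x+y=y$, the star satisfies

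$$1+xx^*=x^*\quad\text{(unfolding)},\qquad y+xz\le z\ \Rightarrow\ x^*y\le z\quad\text{(induction)},$$

and their mirror images. We use the standard *sliding* law $x(yx)^*=(xy)^*x$. Its direction $\ge$ follows by induction from $x+xy\,x(yx)^*=x(yx)^*$, and $\le$ is the mirror image.

Commands are read as KAT terms. Assignments are primitive actions, Boolean expressions are tests, $\mathsf{skip}$ is $1$, and sequencing is product. A conditional is $\sum_k g_kd_k$, and a loop is $(\sum_k g_kd_k)^*\neg G$.

We write $d_1\simeq d_2$ if $d_1=d_2$ is provable from the KAT axioms and these hypotheses:

- $b=0$, for each unsatisfiable Boolean expression $b$;
- $b_0\,(x:=e)\,\neg b_1=0$, whenever $b_0\Rightarrow b_1[e/x]$ is valid.

### The logic

Judgments of RHL+ have the form $d\mid d':P\rightsquigarrow P'$. We use the following rules. Atom collects the four axioms of [1] for assignments and skip.

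- **Atom.** $a\mid a':P[a\mid a']\rightsquigarrow P$.
- **Seq.** From $d_1\mid d_1':P\rightsquigarrow P'$ and $d_2\mid d_2':P'\rightsquigarrow P''$, infer $d_1;d_2\mid d_1';d_2':P\rightsquigarrow P''$.
- **Conseq.** Strengthen the precondition and weaken the postcondition.
- **Rewrite.** Replace the commands by $\simeq$-equivalent ones.
- **Ghost.** Replace all assignments to $x$ by $\mathsf{skip}$. This requires that $x$ occurs in the commands only in such assignments, and that the pre- and postcondition are independent of $x$ in both stores.
- **Do.** For loops $d,d'$ with branches $g_k\to d_k$ and $g'_l\to d'_l$, infer $d\mid d':Q\rightsquigarrow Q\wedge\neg G\langle1\rangle\wedge\neg G'\langle2\rangle$ from the premises, for all $k,l$,

$$\begin{aligned}
d_k\mid\mathsf{skip}&:\ Q\wedge g_k\langle1\rangle\wedge\mathcal L\rightsquigarrow Q,\\
\mathsf{skip}\mid d'_l&:\ Q\wedge g'_l\langle2\rangle\wedge\mathcal R\rightsquigarrow Q,\\
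d_k\mid d'_l&:\ Q\wedge g_k\langle1\rangle\wedge g'_l\langle2\rangle\wedge\neg\mathcal L\wedge\neg\mathcal R\rightsquigarrow Q,
\end{aligned}$$

and the side condition

$$Q\ \Rightarrow\ (G\langle1\rangle\Leftrightarrow G'\langle2\rangle)\vee(\mathcal L\wedge G\langle1\rangle)\vee(\mathcal R\wedge G'\langle2\rangle).$$

RHL+ also has rules for conditionals, disjunction and false preconditions.

### The theorem

Call a variable $pc$ *fresh* if it does not occur in $c$ or $c'$ and every $an(i,j)$ is independent of it in both stores. Call an assertion *derived* if it is a finite Boolean combination of:

- the assertions $an(i,j)$, $L(i,j)$ and $R(i,j)$;
- guards of the two programs and tests $pc=n$, in the left or right store;
- instances $an(i,j)[a\mid a']$, where $a$ and $a'$ are $\mathsf{skip}$ or assignments occurring in $c$ and $c'$ respectively.

This makes "essentially the same assertions" precise. All these forms occur in the derivation of [1].

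**Theorem 1.** *Let $L,R,J$ be live, and let $an$ be a valid annotation for $S\rightsquigarrow T$ such that*

$$an(i,j)\subseteq L(i,j)\cup R(i,j)\cup J(i,j)\qquad\text{whenever }(i,j)\ne(f,f').\tag{2}$$

*Then $c\mid c':S\rightsquigarrow T$ is derivable in RHL+. Moreover, for any fresh variable $pc$, there is a derivation that uses only derived assertions and the six rules above, and applies Do exactly once.*

Condition (2) is hypothesis (c) of [1, §7], required here only at states with control $(i,j)$.

The proof in [1] begins by choosing a fresh variable, and so does ours. One exists whenever the annotation depends on only finitely many variables. For arbitrary sets of store pairs there may be none. The appendix proves derivability in that case, which [1] leaves aside, and is not otherwise needed.

## 3. The normal form

Write ${!n}$ for $pc:=n$ and ${?n}$ for $pc=n$. From $c$ we build two commands.

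The *instrumented command* $c^+$ is obtained by inserting ${!n}$ before each statement $c_n$ and, if $c_n$ is a loop, also at the end of each of its branches. Define $d^+$ in the same way for each block or statement $d$ of $c$. For a loop, therefore,

$$c_n^+\ =\ {!n};\ \mathsf{do}\ \Box_k\ g_k\to d_k^+;{!n}\ \mathsf{od}.$$

The *dispatch loop* $D$ has one branch ${?n}\wedge g\to a;{!m}$ for each edge $n\xrightarrow{g,a}m$. Let $E$ be the disjunction of its guards. By (1), in a store with $pc\in C$,

$$E\text{ is true}\iff pc\neq f.\tag{3}$$

**Proposition 2.** $\ {!n_0};D\ \simeq\ c^+;{!f}$.

In this section, all equations and inequalities between terms mean provability in KAT from the hypotheses of §2.

For a family of terms $X=(X_n)_{n\in C}$, put

$$F_f(X)={!f},\qquad F_n(X)={!n}\sum_{n\xrightarrow{g,a}m}g\,a\,X_m\quad(n\ne f),$$

where the sum is over the edges leaving $n$. Call $X$ a *solution* if $F_n(X)\le X_n$ for all $n\in C$. We show that each side of Proposition 2 is the least value of $X_{n_0}$ among solutions.

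**Lemma 3.** *The family $({!n}\,D)_{n\in C}$ is a solution, and ${!n}\,D\le X_n$ for every solution $X$ and every $n$.*

*Proof.* Summing over all edges, put

$$B=\sum_{k\xrightarrow{g,a}m}{?k}\,g\,a\,{!m},\qquad Z(X)=\neg E+\sum_{k\xrightarrow{g,a}m}{?k}\,g\,a\,X_m .$$

Then $D=B^*\neg E$, and for every term $z$,

$$Z\big(({!m}\,z)_m\big)=\neg E+Bz.\tag{4}$$

If a Boolean expression $b$ is true whenever $pc=n$, the hypotheses give ${!n}\,\neg b=0$, and hence ${!n}\,b={!n}$. Apply this to ${?n}$ and to $\neg{?k}$ for $k\ne n$. By (3), it also applies to $E$ if $n\ne f$, and to $\neg E$ if $n=f$. Together these give

$${!n}\,Z(X)=F_n(X)\qquad\text{for all }n\in C.\tag{5}$$

By (5), (4) and unfolding, $F_n(({!m}\,D)_m)={!n}\,(\neg E+BD)={!n}\,D$. So this family is a solution.

Now let $X$ be any solution and put $z=Z(X)$. By (5), ${!m}\,z\le X_m$ for all $m$. By (4) and monotonicity, $\neg E+Bz\le Z(X)=z$. Star induction gives $D\le z$, so ${!n}\,D\le{!n}\,z\le X_n$. ∎

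**Lemma 4.** *Some solution $K$ has $K_{n_0}=c^+\,{!f}$, and $c^+\,{!f}\le X_{n_0}$ for every solution $X$.*

*Proof.* For a conditional or loop $c_n$, put $H_n={!n}\sum_k g_kd_k^+$. The definitions give the following table, where the entry for $c_n^+$ in the last row uses sliding.

$$\begin{array}{l|l|l}
c_n & c_n^+ & F_n(X)\\ \hline
\text{atomic } a & {!n}\,a & {!n}\,a\,X_{\mathrm{next}(n)}\\[2pt]
\text{conditional} & H_n & {!n}\sum_k g_kX_{\mathrm{lab}(d_k)}\\[2pt]
\text{loop} & H_n^*\,{!n}\,\neg G & {!n}\sum_k g_kX_{\mathrm{lab}(d_k)}\;+\;{!n}\,\neg G\,X_{\mathrm{next}(n)}
\end{array}$$

*Existence.* Let $K_n$ be the rest of the program from $n$:

$$K_f={!f},\qquad K_n=c_n^+\,K_{\mathrm{next}(n)}.$$

This recursion terminates, because $\mathrm{next}(n)$ is either $f$ or the label of a statement that ends later in the text than $c_n$. Expanding it along a block $d$ gives $K_{\mathrm{lab}(d)}=d^+K_{\mathrm{exit}(d)}$.

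We check that $F_n(K)=K_n$. This is immediate for $f$ and for atomic statements. For a conditional, $F_n(K)=H_nK_{\mathrm{next}(n)}=K_n$. For a loop, unfolding gives

$$F_n(K)=H_nK_n+{!n}\,\neg G\,K_{\mathrm{next}(n)}=K_n .$$

So $K$ is a solution. Taking $d=c$ gives $K_{n_0}=c^+\,{!f}$.

*Minimality.* Let $X$ be a solution. We prove by structural induction that all statements $c_n$ and blocks $d$ satisfy

$$c_n^+X_{\mathrm{next}(n)}\le X_n,\qquad d^+X_{\mathrm{exit}(d)}\le X_{\mathrm{lab}(d)}.$$

- For a block, chain the inequalities for its statements.
- For an atomic statement, the claim is $F_n(X)\le X_n$.
- For a conditional, the claims for its branches give $H_nX_{\mathrm{next}(n)}\le F_n(X)\le X_n$.
- For a loop, they give $H_nX_n+{!n}\,\neg G\,X_{\mathrm{next}(n)}\le F_n(X)\le X_n$, and star induction gives the claim.

Taking $d=c$ and using ${!f}\le X_f$, we get $c^+\,{!f}\le X_{n_0}$. ∎

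*Proof of Proposition 2.* Apply the inequality of each lemma to the solution supplied by the other:

$${!n_0}\,D\ \le\ K_{n_0}\ =\ c^+\,{!f}\ \le\ {!n_0}\,D.\qquad∎$$

## 4. Proof of Theorem 1

The *counters* of a store pair $(s,s')$ are $(s(pc),s'(pc))$. For a family of assertions $A$, let

$$\widetilde A=\bigvee_{(i,j)\in C\times C'}{?i}\langle1\rangle\wedge{?j}\langle2\rangle\wedge A(i,j).$$

This says that the counters are control points and that $A$ holds at them. We apply Do to $D\mid D'$ with

$$Q=\widetilde{an},\qquad\mathcal L=\widetilde L,\qquad\mathcal R=\widetilde R.$$

**The side condition.** Take a pair in $Q$, with counters $(i,j)$. If $E\langle1\rangle$ and $E'\langle2\rangle$ agree on it, there is nothing to prove. If only $E\langle1\rangle$ holds, then $i\ne f$ and $j=f'$ by (3). Liveness excludes $R(i,j)$ and $J(i,j)$, so (2) puts the pair in $\widetilde L$, as required. The remaining case is symmetric.

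**The premises.** Consider any premise, and let $P$ be its precondition. Each of its two sides either moves or idles.

- A *moving* side is $a;{!m}$ for an edge $n\xrightarrow{g,a}m$, and $P$ asserts ${?n}\wedge g$ on that side.
- An *idle* side is $\mathsf{skip}$, which Rewrite lets us treat as $\mathsf{skip};\mathsf{skip}$.

So the premise has the form $a;u\mid a';u':P\rightsquigarrow Q$, where each of $u,u'$ is a counter update or $\mathsf{skip}$. Two uses of Atom and one of Seq derive

$$a;u\mid a';u':\ Q[u\mid u'][a\mid a']\rightsquigarrow Q.$$

By Conseq it suffices to show $P\subseteq Q[u\mid u'][a\mid a']$. In other words, executing the two sides from any pair $(s,s')\in P$ must give a pair in $Q$.

Let $(i,j)$ be the counters of $(s,s')$. Since $P\subseteq Q$, we have $(s,s')\in an(i,j)$. The edge of each moving side leaves that side's current control point and is enabled.

The alignment automaton allows exactly these sides to take a step. In a one-sided premise, this is because $P$ asserts $\widetilde L$ or $\widetilde R$, as appropriate. In a joint premise, $P$ denies both and $i\ne f$, so (2) gives $(s,s')\in J(i,j)$.

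By validity, $(a(s),a'(s'))$ satisfies the annotation at the target control points of this step. Executing $u\mid u'$ makes the counters equal to those points. By freshness it does not affect the annotation. The resulting pair is therefore in $Q$.

**The conclusion.** Do now yields

$$D\mid D':Q\rightsquigarrow Q\wedge\neg E\langle1\rangle\wedge\neg E'\langle2\rangle.$$

By (3), this postcondition implies $an(f,f')=T$. By freshness, $Q[{!n_0}\mid{!n_0'}]=an(n_0,n_0')=S$. So Atom, Seq and Conseq give

$${!n_0};D\ \mid\ {!n_0'};D'\ :\ S\rightsquigarrow T,$$

and Rewrite with Proposition 2 gives

$$c^+;{!f}\ \mid\ c'^+;{!f'}\ :\ S\rightsquigarrow T.$$

In these commands $pc$ occurs only in the inserted assignments, and $S$ and $T$ are independent of it. Ghost replaces those assignments by $\mathsf{skip}$. Since $\mathsf{skip}$ is the unit $1$, a last Rewrite yields $c\mid c':S\rightsquigarrow T$.

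**The assertions used.** The assertions $S,T,Q,\widetilde L,\widetilde R$ and the guards of $D,D'$ are derived, as are their Boolean combinations. The only other assertions used are $Q[u\mid u']$ and $Q[u\mid u'][a\mid a']$. By freshness,

$$Q[{!m}\mid{!m'}]=an(m,m'),\qquad Q[{!m}\mid\mathsf{skip}]=\bigvee_{j\in C'}{?j}\langle2\rangle\wedge an(m,j),$$

and symmetrically for $Q[\mathsf{skip}\mid{!m'}]$. The substitution $[a\mid a']$ distributes over the connectives and leaves counter tests unchanged. So these assertions are derived too. ∎

## Appendix: derivability when no fresh variable exists

Only the first assertion of Theorem 1 is at issue here, so arbitrary assertions are allowed and the usual weakest-precondition argument applies. Let $w(i,j)$ be the set of pairs $(s,s')$ such that any two terminating runs of the automata, from $(i,s)$ and $(j,s')$, end in a pair in $T$. Then $w(f,f')=T$, and $w$ is preserved by every step of either side.

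First, $an(i,j)\subseteq w(i,j)$, by induction on the total length of the two runs. At $(f,f')$ both runs are empty and the claim is immediate. Elsewhere, (2) selects one or both sides, and by liveness their runs are nonempty. Take their first steps, and apply validity and the induction hypothesis. In particular, $S\subseteq w(n_0,n_0')$.

Next fix $j$. For all statements and blocks of $c$ we derive, by structural induction,

$$c_n\mid\mathsf{skip}:w(n,j)\rightsquigarrow w(\mathrm{next}(n),j),\qquad d\mid\mathsf{skip}:w(\mathrm{lab}(d),j)\rightsquigarrow w(\mathrm{exit}(d),j).$$

In each case, Conseq is justified by preservation of $w$ along the relevant edges.

- For an atomic statement, use Atom.
- For a block, use Seq and $\mathsf{skip};\mathsf{skip}\simeq\mathsf{skip}$.
- For a conditional, use $\mathsf{if}\ \mathit{true}\to\mathsf{skip}\ \mathsf{fi}\simeq\mathsf{skip}$ and the conditional rule of RHL+. That rule infers $P\rightsquigarrow P'$ for two conditionals from $d_k\mid d'_l:P\wedge g_k\langle1\rangle\wedge g'_l\langle2\rangle\rightsquigarrow P'$ for all $k,l$.
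- For a loop, use $\mathsf{do}\ \mathit{false}\to\mathsf{skip}\ \mathsf{od}\simeq\mathsf{skip}$ and Do with $Q=w(n,j)$, $\mathcal L=\mathit{true}$ and $\mathcal R=\mathit{false}$. The side condition is a tautology, and the left-only premises come from the induction hypothesis. The right-only and joint premises have false preconditions, so they follow by Conseq from Atom and from the left-only premises respectively.

This gives $c\mid\mathsf{skip}:w(n_0,n_0')\rightsquigarrow w(f,n_0')$. Symmetrically we get $\mathsf{skip}\mid c':w(f,n_0')\rightsquigarrow w(f,f')$. Now Seq, Rewrite and Conseq give $c\mid c':S\rightsquigarrow T$. ∎
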